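\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Modulational instability indices]{A short proof of the modulational instability indices for equations of regularized long wave type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hur and Pandey found indices that govern the modulational instability of small periodic traveling waves of nonlocal equations of Benjamin-Bona-Mahony (BBM) and regularized Boussinesq types. We prove both criteria at once, by hand, from a single $3\times3$ determinant and the second harmonic of the wave. The argument also shows that a positive index implies modulational stability for the Boussinesq type. We make explicit three hypotheses that are tacit in the original stability assertion, and show by examples that none can be dropped.
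\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We give a short proof of the criteria of Hur and Pandey \cite{HP} for the modulational instability of small periodic traveling waves of equations of Benjamin-Bona-Mahony (BBM) type
\begin{equation}\label{E:bbm}
u_t+\M(u+u^2)_x=0
\end{equation}
and regularized Boussinesq type
\begin{equation}\label{E:bnesq}
u_{tt}-\M^2(u+u^2)_{xx}=0.
\end{equation}
The unknown $u(x,t)$ is real, and $\M$ is the Fourier multiplier with symbol $m$. A plane wave of wave number $k$ has phase speed $m(k)$ and group speed $(km(k))'$. We treat the two equations together, as the cases $p=1$ and $p=2$ of
\begin{equation}\label{E:main}
(-\partial_t)^pu=(\M\partial_x)^p(u+u^2).
\end{equation}

\begin{assumption}\label{A:m}\rm
The symbol has the following properties:
\begin{itemize}
\item[(M1)] $m\in C^2(\mathbb{R};\mathbb{R})$,
\item[(M2)] $m(-k)=m(k)$ and $m(0)=1$,
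\item[(M3)] $m(k)/|k|^\alpha$ lies between two positive constants for large $|k|$, for some $\alpha\in\mathbb{R}$,
\item[(M4)] $m(nk)\neq m(k)$ whenever $k>0$ and $n\geq2$ is an integer.
\end{itemize}
\end{assumption}

These are the hypotheses of \cite{HP}, except that we do not require $\alpha\geq-1$. Where we say so, we also use the growth condition
\begin{itemize}
\item[(M5)] $|m''(k)|\leq Ce^{C|k|}$ for all $k$, for some $C>0$.
\end{itemize}
The BBM equation \cite{BBM} has $p=1$ and $m(k)=(1+k^2)^{-1}$, and the regularized Boussinesq equation has $p=2$ and $m(k)=(1+k^2)^{-1/2}$. These symbols satisfy (M1)--(M5), as do the other examples in \cite{HP}.

\medskip

Modulational instability was predicted formally by Lighthill \cite{L} and by Benjamin and Feir \cite{BF}, among others. For small waves of nonlocal equations of Korteweg-de Vries (KdV) type, it was proved by Johnson \cite{J} and by Hur and Johnson \cite{HJ}; see \cite{BHJ} for a survey. Hur and Pandey carried their method over to \eqref{E:bbm} and \eqref{E:bnesq}. They expand a basis of the critical spectral subspace, compute the matrices of the linearized operator and of the identity in that basis, and evaluate the discriminant of a cubic or a quartic by computer algebra. More recently, Maspero and Radakovic \cite{MR} and Kaushik and Deconinck \cite{KD} described the entire spectrum near the origin for the KdV type. They use Kato's similarity transformations and a block diagonalization, after Berti, Maspero and Ventura \cite{BMV}.

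To state the results, let
\begin{equation}\label{def:i}
\begin{aligned}
i_1&=(km(k))'', & i_2&=((km(k))')^p-1,\\
i_3&=m(k)^p-m(2k)^p,\qquad & i_4&=2i_3+m(2k)^pi_2,
\end{aligned}
\end{equation}
and
\begin{equation}\label{def:ind}
\ind(k)=\frac{i_1i_2i_4}{i_3}.
\end{equation}
This is the index $\ind_{\rm BBM}$ of \cite{HP} if $p=1$, and $\ind_{\rm Bnesq}$ if $p=2$. Below, $a$ is the amplitude of a $2\pi/k$-periodic traveling wave, and $\lambda$ is an eigenvalue of the linearization with Floquet exponent $\xi\in[-1/2,1/2]$. Section~\ref{sec:proof} gives the definitions.

\begin{theorem}[Modulational instability]\label{thm:unstable}
Let Assumption~\ref{A:m} hold and let $\ind(k)<0$. Then all sufficiently small, $2\pi/k$-periodic traveling waves of \eqref{E:main} are spectrally unstable to long wavelength perturbations.

More precisely, fix a sufficiently small $\theta>0$. For small $a\neq0$, there is an eigenvalue $\lambda=O(a)$ with $\Re\lambda>0$ when $|\xi|=\theta|a|$. Under {\rm(M5)}, there is one whenever $0<|\xi|\leq\theta|a|$.
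\end{theorem}

\begin{theorem}[Modulational stability]\label{thm:stable}
Let Assumption~\ref{A:m} and {\rm(M5)} hold and let $\ind(k)>0$. Then there is $\delta_0>0$ such that every eigenvalue with $|\lambda|,|\xi|,|a|\leq\delta_0$ is purely imaginary.

Without {\rm(M5)}, the same holds for $|\xi|\geq\theta|a|$, for any $\theta>0$, with $\delta_0$ depending on $\theta$. The restriction $|\xi|\leq\delta_0$ may be removed if $m(\kappa)\neq m(k)$ for all positive $\kappa\neq k$, for instance if $m$ is strictly monotone on $(0,\infty)$.
\end{theorem}

Theorem~\ref{thm:unstable} contains the instability assertion of \cite[Theorem~1.3]{HP} and all of \cite[Theorem~1.4]{HP}. For $p=1$, Theorem~\ref{thm:stable} is the stability assertion of \cite[Theorem~1.3]{HP}. For $p=2$ it goes beyond \cite{HP}, where a positive index is inconclusive without further discriminants.

One difference of wording must be pointed out. The statement in \cite{HP} asserts stability near the origin whenever the index fails to be negative. The argument given there, however, takes the index to be positive and $\xi$ to be small. It also expands the linearized operator in powers of $\xi$, which presupposes a bound such as (M5). We have written these three hypotheses into Theorem~\ref{thm:stable}, because the assertion is false if any one of them is omitted. Appendix~\ref{sec:examples} gives counterexamples; it plays no part in the proofs.

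\medskip

The idea of the proof is as follows. Eliminating all Fourier modes other than $0$ and $\pm1$ leaves a $3\times3$ determinant. By translation invariance it vanishes at $\xi=0$ for every $a$, and by reflection it is even in $\xi$. Under (M5), Cauchy's estimate then shows that its whole Taylor series in $a$ carries the factor $\xi^2$, so only two terms matter. The second of them is determined by the second harmonic of the wave. Rouch\'e's theorem and the intermediate value theorem locate the zeros. We need no basis of generalized eigenfunctions, no similarity transformation and no discriminant, and we compute neither the mean of the wave nor the correction to its speed.

The ingredients have precedents. Lyapunov-Schmidt reduction of a sideband eigenvalue problem was used by Mielke \cite{Mi} and by Nguyen and Strauss \cite{NS}. For two-layer water waves, Wang and Wang \cite{WW1,WW2} use Schur complements with a speed as the spectral parameter, and obtain factors of the Floquet exponent from translation and reflection. The leading part of \eqref{E:key} below is the classical relation of \cite{L,BF}. Our contribution is to combine these with Cauchy's estimate in the amplitude, for both equations at once and for a symbol that is only $C^2$.

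\subsubsection*{Notation}
We write $\widehat f_n$ for the Fourier coefficients of a $2\pi$-periodic function $f(z)$, and identify a function with the operator of multiplication by it. The wave number $k>0$ is fixed, and
\[
\Omega(x)=x\,m(kx),\qquad c_0=\Omega(1)=m(k),\qquad c_g=\Omega'(1),\qquad h=\tfrac12\Omega''(1).
\]
Thus $\Omega$ is odd, $i_2=c_g^p-1$ and $h=ki_1/2$. Constants may depend on $m$, $k$ and $p$.

\section{Equations of BBM and regularized Boussinesq types}\label{sec:proof}

Assumption~\ref{A:m} is in force throughout this section.

\subsection{Periodic traveling waves}

We first record what (M4) implies.

\begin{lemma}[Nonresonance]\label{lem:m}
We have $m>0$, $c_0\neq1$ and $\liminf_{\kappa\to\infty}|m(\kappa)-c_0|>0$.
\end{lemma}

\begin{proof}
For each $n\geq2$, the difference $m(n\kappa)-m(\kappa)$ has a constant sign for $\kappa>0$. Since $m(\kappa/n^j)\to1$ as $j\to\infty$, this is the sign of $m(\kappa)-1$. So $m-1$ has a constant sign on $(0,\infty)$, and $|m(n\kappa)-1|>|m(\kappa)-1|$. If $m<1$ there, then $m(\kappa)>m(n\kappa)>0$ for large $n$, by (M3). Finally, let $n$ be the integer part of $\kappa/(2k)$. As $\kappa\to\infty$,
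\[
|m(\kappa)-1|>|m(\kappa/n)-1|\to|m(2k)-1|>|c_0-1|.\qedhere
\]
\end{proof}

It follows from the lemma, (M4) and continuity that
\begin{equation}\label{E:gap}
|y^p-m(k(n+\xi))^p|\geq C^{-1}\qquad\text{for all $|n|\geq2$,}
\end{equation}
provided that $\xi$ is small and $y\in\mathbb{C}$ is close to $c_0$.

A $2\pi/k$-periodic traveling wave is a solution $u(z)$ of \eqref{E:main} that is $2\pi$-periodic in $z=k(x-ct)$. It satisfies $c^pu=\M^p(u+u^2)+b$ for a constant $b$. We may take $b=0$. Indeed, \eqref{E:main} is invariant under
\[
u=\bar u+(1+2\bar u)\tilde u,\qquad \tilde t=(1+2\bar u)^{1/p}t
\]
for any constant $\bar u>-1/2$. For small $b$ and $c$ near $c_0\neq1$, let $\bar u$ be the small root of $c^p\bar u=\bar u+\bar u^2+b$. The substitution then removes $b$ and multiplies the spectrum by a positive number. The wave equation becomes
\begin{equation}\label{E:profile}
\Big(\frac{c^p}{m(kn)^p}-1\Big)\widehat u_n=\widehat{(u^2)}_n,\qquad n\in\mathbb{Z}.
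\end{equation}

\begin{lemma}[Existence]\label{lem:existence}
Let $\ell\geq0$. For small $a\in\mathbb{C}$, \eqref{E:profile} has a solution $u(a)$, $c(a)$, holomorphic in $a$ and real for real $a$, with $u$ even, $\widehat u_{\pm1}=a/2$ and $c(0)=c_0$. It satisfies
\[
|\widehat u_n|\leq C|a|e^{-\ell|n|},\qquad u(-a)(z)=u(a)(z+\pi),\qquad c(-a)=c(a),
\]
and
\[
u=a\cos z+O(a^2),\qquad 2\widehat u_{\pm2}=\gamma a^2+O(a^3),\qquad\text{where}\quad\gamma=\frac{m(2k)^p}{2i_3}.
\]
\end{lemma}

The proof, in Appendix~\ref{sec:existence}, is one application of the implicit function theorem. By local uniqueness, these are the waves of \cite{HP}, up to the normalization of $a$.

\subsection{Spectra near the origin}\label{sec:reduction}

We linearize \eqref{E:main} about $u$, insert the perturbation $e^{k\lambda t+i\xi z}v(z)$ and write $\lambda=i(c\xi-\omega)$. This gives
\begin{equation}\label{E:bloch}
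(cn+\omega)^p\,\widehat v_n=\Omega(n+\xi)^p\big(\widehat v_n+2\widehat{(uv)}_n\big),\qquad n\in\mathbb{Z}.
\end{equation}
We call $\lambda$ an {\em eigenvalue with Floquet exponent} $\xi$ if \eqref{E:bloch} has a nonzero solution $v\in L^2(\mathbb{R}/2\pi\mathbb{Z})$. As in \cite{HP}, stability and instability refer to these eigenvalues, which by Floquet theory make up the spectrum on the line (see \cite{J,BHJ}). For $p=2$, \cite{HP} uses a first order system, which becomes \eqref{E:bloch} when its second unknown is eliminated.

For $\xi\neq0$, put $\omega=s\xi$, so that $\Re\lambda=\xi\Im s$. Then \eqref{E:bloch} reads $(D-2u)v=0$, where $D$ is the multiplier with symbol
\[
D_n=\Big(\frac{cn+s\xi}{\Omega(n+\xi)}\Big)^p-1\quad(n\neq0),\qquad D_0=\Big(\frac{s}{m(k\xi)}\Big)^p-1.
\]
We use these formulas at $\xi=0$ as well.

Let $|\xi|,|s\xi|,|a|\leq\delta$, where $\delta>0$ is small and $s$, $a$ may be complex. For $|n|\geq2$ the number $y=(cn+s\xi)/(n+\xi)$ is close to $c_0$. Hence, by \eqref{E:gap},
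\begin{equation}\label{E:G}
\frac1{D_n}=\frac{y^p}{y^p-m(k(n+\xi))^p}-1
\end{equation}
is bounded uniformly. Let $G$ be the multiplier with symbol $1/D_n$ for $|n|\geq2$ and $0$ for $|n|\leq1$, and let $P$ be the projection onto the modes $-1,0,1$. The equations with $|n|\geq2$ say that $v=Pv+2Guv$, that is, $v=(1-2Gu)^{-1}Pv$. The remaining three say that $SPv=0$, where
\begin{equation}\label{def:S}
S=P\Big(D-\sum_{j\geq0}(2uG)^j2u\Big)P
\end{equation}
is a $3\times3$ matrix. For $\xi\neq0$, therefore, $\lambda=i\xi(c-s)$ is an eigenvalue if and only if
\[
F(s,\xi,a):=\det S=0.
\]

The $(n,n')$ entry of the $j$th term of the series is the sum over $|n_1|,\dots,|n_j|\geq2$ of
\begin{equation}\label{E:path}
2\widehat u_{n-n_1}\,\frac1{D_{n_1}}\,2\widehat u_{n_1-n_2}\cdots\frac1{D_{n_j}}\,2\widehat u_{n_j-n'}.
\end{equation}
Take $\ell\geq1$ in Lemma~\ref{lem:existence}. Then \eqref{E:path} is at most $(C\delta)^{j+1}e^{-\ell L}$ in modulus, where $L=|n-n_1|+\dots+|n_j-n'|$. So the series converges uniformly for small $\delta$. It follows that $F$ is continuous, holomorphic in $(s,a)$, and real for real $s$ and $a$.

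To count the eigenvalues, multiply the middle row of $S$ by $\Omega(\xi)^p$ and call the resulting determinant $\Phi(\omega,\xi,a)$. Since $\Omega(\xi)^pD_0=\omega^p-\Omega(\xi)^p$, it extends continuously to $\xi=0$. The same elimination shows that its zeros give the eigenvalues there too. Moreover
\[
\Phi(\omega,0,0)=\omega^p\big((1+\omega/c_0)^p-1\big)\big((1-\omega/c_0)^p-1\big).
\]
By Rouch\'e's theorem, for $\delta<c_0$ and $(\xi,a)$ sufficiently close to $(0,0)$,
\begin{equation}\label{E:count}
\text{$\Phi(\cdot,\xi,a)$ has exactly $p+2$ zeros in $|\omega|<\delta$, with multiplicity.}
\end{equation}

\subsection{Expansion of the determinant}

From now on $|s|\leq R:=|c_g|+2$. Let $\epsilon(\xi)$ be the maximum of $|F(s,\xi,a)|$ over complex $|s|\leq R$ and $|a|\leq\delta$.

\begin{lemma}[Symmetries]\label{lem:sym}
The function $F$ is even in $a$ and in $\xi$, and
\begin{equation}\label{E:kernel}
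S\,(-1,0,1)^{\sf T}=0\qquad\text{at $\xi=0$, for all $s$ and $a$.}
\end{equation}
Moreover $\epsilon(\xi)\to0$ as $\xi\to0$, and $\epsilon(\xi)=O(\xi^2)$ under {\rm(M5)}.
\end{lemma}

\begin{proof}
Replacing $a$ by $-a$ conjugates $S$ by the shift $z\mapsto z+\pi$. Replacing $\xi$ by $-\xi$ conjugates it by the reflection $n\mapsto-n$. This proves evenness. Multiplying \eqref{E:profile} by $in$ gives $(D-2u)u'=0$ at $\xi=0$; the value of $D_0$ is irrelevant because $u'$ has mean zero. Since $Pu'=\frac{ia}2(-1,0,1)^{\sf T}$, we obtain \eqref{E:kernel}. Thus $F(s,0,a)=0$, and $\epsilon(\xi)\to0$ by continuity.

Under (M5), by \eqref{E:gap} and \eqref{E:G}, the first two $\xi$-derivatives of $1/D_n$ are $O(e^{\ell|n|/4})$ if $\ell$ was chosen large enough. Since $|n_i|\leq L+1$, the first two derivatives of \eqref{E:path} are $O(j^2(C\delta)^{j+1}e^{-\ell L/2})$, which is summable for small $\delta$. So $F$ is $C^2$ in $\xi$, with bounded derivatives. Being even and zero at $\xi=0$, it is $O(\xi^2)$ uniformly.
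\end{proof}

Write $F=F_0+a^2F_1+\cdots$. Cauchy's estimate in $a$ gives, for $|a|\leq\delta/2$,
\begin{equation}\label{E:cauchy}
F=F_0+O(a^2\epsilon(\xi)),\qquad F=F_0+a^2F_1+O(a^4\epsilon(\xi)).
\end{equation}
It remains to find $F_0$ and $F_1$. Let $d_n$ be the value of $D_n$ at $a=0$. Only $P(D-2u-4uGu)P$ contributes to $S$ up to order $a^2$, and $4uGu$ contributes only on the diagonal. Hence
\begin{equation}\label{E:S}
S=\begin{pmatrix}
d_{-1}+\beta_{-1}a^2&-a&-\gamma a^2\\
-a&d_0+\beta_0a^2&-a\\
-\gamma a^2&-a&d_1+\beta_1a^2
\end{pmatrix}+O(a^3).
\end{equation}
The coefficients $\beta_n(s,\xi)$ involve only the $D_j$ with $|j|\leq2$, so they are $C^2$ in $\xi$. We need not compute them, because \eqref{E:kernel} forces $\beta_{\pm1}(s,0)=-\gamma$. Thus $\beta_{\pm1}=-\gamma+O(\xi)$, and
\begin{equation}\label{E:F01}
F_0=d_{-1}d_0d_1,\qquad F_1=d_0(\beta_1d_{-1}+\beta_{-1}d_1)+\beta_0d_1d_{-1}-d_1-d_{-1}.
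\end{equation}
Since $c_0\pm s\xi-\Omega(1\pm\xi)=\pm(s-c_g)\xi-h\xi^2+o(\xi^2)$, we also have
\begin{equation}\label{E:d}
\begin{aligned}
d_{\pm1}&=\frac p{c_0}\big(\pm(s-c_g)\xi-h\xi^2\big)+O(|s-c_g|\xi^2)+o(\xi^2),\\
d_0&=s^p-1+O(\xi^2).
\end{aligned}
\end{equation}

Now let $a$ be real and $\xi\neq0$, and let $r=(\xi^2+a^2)^{1/2}\to0$. Suppose that either $a=O(\xi)$ or (M5) holds. In both cases $a^2\epsilon(\xi)=o(\xi^2)$, by Lemma~\ref{lem:sym}. For fixed $s$, the first formula in \eqref{E:cauchy} then gives
\begin{equation}\label{E:outer}
\frac{F}{\xi^2}\to-\frac{p^2}{c_0^2}(s^p-1)(s-c_g)^2.
\end{equation}
For $s-c_g=O(r)$ we have $d_{\pm1}=O(r|\xi|)$ and $d_0\to i_2$. So \eqref{E:F01} and \eqref{E:d} give
\begin{align}
F_0&=\frac{p^2}{c_0^2}\,\xi^2\big(i_2(h^2\xi^2-(s-c_g)^2)+o(r^2)\big),\notag\\
F_1&=-(1+\gamma d_0)(d_1+d_{-1})+O(r\xi^2)=\frac{2ph}{c_0}(1+\gamma i_2)\xi^2+o(\xi^2).\label{E:F1}
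\end{align}
Note that $1+\gamma i_2=i_4/(2i_3)$. If $\ind(k)\neq0$, then $h$ and $i_2$ are nonzero, and the second formula in \eqref{E:cauchy} becomes
\begin{equation}\label{E:key}
\frac{F}{\xi^2}=\frac{p^2i_2}{c_0^2}\Big(h^2\xi^2+\nu a^2-(s-c_g)^2+o(r^2)\Big),\qquad \nu=\frac{kc_0}{2p\,i_2^2}\ind(k),
\end{equation}
uniformly for complex $s$ with $s-c_g=O(r)$.

\subsection{Proof of Theorem~\ref{thm:unstable}}

Here $\nu<0$. Fix $\theta>0$ with $h^2\theta^2+\nu<0$. Let $|\xi|=\theta|a|$ or, under (M5), $0<|\xi|\leq\theta|a|$. Put $s=c_g+a\tau$. By \eqref{E:key}, a constant multiple of $F/(\xi^2a^2)$ equals
\[
h^2\xi^2/a^2+\nu-\tau^2+o(1)
\]
as $a\to0$, uniformly for bounded $\tau$. The quadratic has two imaginary roots, which stay bounded and away from zero. By Rouch\'e's theorem, $F$ has a zero near each of them. One of the corresponding eigenvalues $\lambda=i\xi(c-s)$ has
\[
\Re\lambda=|\xi|\big(\sqrt{-\nu a^2-h^2\xi^2}+o(a)\big)>0.
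\]
This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:stable}}

Here $\nu>0$. Let $a$ and $\xi\neq0$ be small, with $|\xi|\geq\theta|a|$ unless (M5) holds. Fix $\rho\in(0,1)$ so small that the intervals of radius $\rho$ about $c_g$ and about the $p$ real roots of $s^p=1$ have disjoint closures. By \eqref{E:outer}, $F$ changes sign across each of the latter $p$ intervals, and it has the sign of $-i_2$ at $s=c_g\pm\rho$. By \eqref{E:key}, it has the sign of $i_2$ at $s=c_g$.

So $F$ has $p+2$ distinct real zeros in $[-R,R]$. By \eqref{E:count}, they account for all eigenvalues with $|\omega|<\delta$, which are therefore purely imaginary. Under (M5), the case $\xi=0$ follows by letting $\xi\to0$ and applying Hurwitz's theorem to $\Phi$. This proves the first two assertions.

Finally, suppose that $m(\kappa)\neq c_0$ for all positive $\kappa\neq k$, and let $\delta_0\leq|\xi|\leq1/2$. By Lemma~\ref{lem:m}, $m(k(n+\xi))$ stays away from $c_0$ for all $n\in\mathbb{Z}$. If $\lambda$ and $a$ are small, then $y=c+i\lambda/(n+\xi)$ is close to $c_0$, so \eqref{E:G} is bounded for all $n$. Then $v=2D^{-1}uv$ forces $v=0$, and such $\xi$ contribute no eigenvalue near the origin.\qed

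\section{Applications}\label{sec:applications}

We recover two conclusions of \cite{HP}. Spectrum away from the origin is not considered here.

\subsection{The Benjamin-Bona-Mahony equation}

For $p=1$ and $m(k)=(1+k^2)^{-1}$ we have $i_3>0$ and
\[
i_1=\frac{2k(k^2-3)}{(1+k^2)^3},\qquad i_2=-\frac{k^2(3+k^2)}{(1+k^2)^2},\qquad i_4=\frac{k^2(3+5k^2)}{(1+k^2)^2(1+4k^2)}.
\]
So $\ind(k)$ has the sign of $3-k^2$. Since $m$ is strictly decreasing on $(0,\infty)$, all Floquet exponents are covered.

\begin{corollary}[BBM equation]
Sufficiently small $2\pi/k$-periodic traveling waves of the BBM equation are modulationally unstable for $k>\sqrt3$. For $0<k<\sqrt3$, their spectrum near the origin is purely imaginary.
\end{corollary}

\subsection{The regularized Boussinesq equation}

For $p=2$ and $m(k)=(1+k^2)^{-1/2}$ we have $c_g=(1+k^2)^{-3/2}$. Hence $i_1<0$, $i_2<0$, $i_3>0$ and
\[
i_4=\frac{k^2(3+9k^2+5k^4)}{(1+k^2)^3(1+4k^2)}>0.
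\]
The index is positive, and Theorem~\ref{thm:stable} applies directly.

\begin{corollary}[Regularized Boussinesq equation]
For every $k>0$, sufficiently small $2\pi/k$-periodic traveling waves of the regularized Boussinesq equation have purely imaginary spectrum near the origin.
\end{corollary}

\appendix

\section{Proof of Lemma~\ref{lem:existence}}\label{sec:existence}

We work in the Banach algebra of even $2\pi$-periodic functions with the norm $\sum_n e^{\ell|n|}|\widehat f_n|$. Let $e_n(c)=c^p/m(kn)^p-1$. By Lemma~\ref{lem:m} and \eqref{E:gap}, the functions $1/e_n$, $n\neq\pm1$, are holomorphic and uniformly bounded near $c_0$. Put $u=a(\cos z+w)$ with $\widehat w_{\pm1}=0$, and let $Q=(\cos z+w)^2$. For $a\neq0$, \eqref{E:profile} is equivalent to
\[
\widehat w_n=\frac{a\,\widehat Q_n}{e_n(c)}\quad(n\neq\pm1),\qquad e_1(c)=2a\,\widehat Q_1.
\]
At $a=0$ this system has the solution $(w,c)=(0,c_0)$, with the invertible derivative $\operatorname{diag}(I,p/c_0)$. The holomorphic implicit function theorem gives a locally unique solution for small $a$. The system is invariant under complex conjugation and under $(a,w(z))\mapsto(-a,-w(z+\pi))$. Uniqueness therefore gives the reality and the symmetries in the lemma. Finally $w=O(a)$, so $\widehat u_2=a^2/(4e_2(c_0))+O(a^3)$, and $e_2(c_0)=i_3/m(2k)^p$.\qed

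\section{Necessity of the hypotheses in Theorem~\ref{thm:stable}}\label{sec:examples}

\begin{proposition}
Let $p=k=1$. Each of the following occurs for some symbol that satisfies {\rm(M1)--(M4)} with $\alpha=-1$.
\begin{enumerate}
\item The index is positive, $m$ is strictly decreasing on $(0,\infty)$, and arbitrarily small waves have unstable eigenvalues with $\lambda$ and $\xi$ arbitrarily small.
\item The index is zero, {\rm(M5)} holds, and all sufficiently small waves are modulationally unstable.
\item The index is positive, {\rm(M5)} holds, and all sufficiently small waves have an unstable eigenvalue $\lambda=O(a)$ at $\xi=2/5$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2) we start from $m(\kappa)=(1+\kappa^2)^{-1/2}$, for which $i_1,i_2<0$ and $i_3,i_4>0$. Given an integer $N\geq1$ and $t\in\mathbb{R}$, we may add to $m$ a smooth even function $\chi$, supported near $\pm N$, with $\chi(N)=\chi'(N)=0$ and $\chi''(N)=t$. Its support and its $C^1$ norm can be made as small as we like. So $m$ remains strictly decreasing, and the waves do not change. If $N\geq2$, the index does not change either.

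By the proof of Lemma~\ref{lem:sym}, $f(s,a)=\lim_{\xi\to0}F/\xi^2$ exists locally uniformly. We compute how it changes when $N\geq2$. The numbers $D_{\pm N}$ change by $-tc\xi^2/(2m(N)^2)+o(\xi^2)$. To first order, a change $\Delta$ in $D$ changes $S$ by $E^{\sf T}\Delta E$, where $E=(1-2Gu)^{-1}P$. Let $e=(-1,0,1)^{\sf T}$. At $\xi=0$, the proof of \eqref{E:kernel} gives $Ee=(2n\widehat u_n/a)_n$. By \eqref{E:kernel} and reflection symmetry, the adjugate of $S$ there is $\frac12Kee^{\sf T}$, where $K$ is the determinant of $S$ on even vectors. By \eqref{E:S},
\[
K=-2a^2g(s,a),\qquad g(s,a)=1+\gamma(s-1)+O(a),\qquad g(c_g,0)=\frac{i_4}{2i_3}\neq0.
\]
Therefore $f$ is replaced by
\begin{equation}\label{E:bump}
f+t\,q_N\,g,\qquad q_N=\frac{4cN^2\,\widehat u_N^{\,2}}{m(N)^2},
\end{equation}
while $g$ is unchanged. By Hurwitz's theorem, an isolated nonreal zero of \eqref{E:bump} gives unstable eigenvalues $\lambda=O(\xi)$ for all small $\xi$ of one sign.

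\smallskip
(1) By \eqref{E:outer}, $f/g$ has a double zero at $s=c_g$ when $a=0$. So for a small fixed $\rho$ and all small $a$, $\Im(f/g)$ changes sign on the arc $s=c_g+\rho e^{i\phi}$, $\pi/4\leq\phi\leq3\pi/4$. Hence $f/g$ is nonconstant and takes a real value at a nonreal point. For $a\neq0$, \eqref{E:profile} shows that $u$ is not a trigonometric polynomial, so $q_N\neq0$ for arbitrarily large $N$. A suitable real $t$ then makes \eqref{E:bump} vanish at that point.

This step changes $f/g$ only by a real constant, so it can be repeated for any small $a$. Repeat it with $N_j\to\infty$, along a sequence $a_j$ that takes every sufficiently small value $1/n$ infinitely often. At step $j$ choose an unstable exponent $\xi_j\in(0,1/j)$. Keep $|\chi|\leq m/2$, and keep each later $\chi$ supported at distance less than $\xi_j$ from the integers. Later steps then leave the $j$th eigenvalue problem unchanged, and the limiting symbol has the stated properties.

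\smallskip
(2) First modify $m''(1)$ so that $h=0$; this leaves $i_2,i_3,i_4$ unchanged. By \eqref{E:outer} and \eqref{E:F1},
\[
f=-c_0^{-2}(s-1)(s-c_g)^2+a^2f_1(s)+O(a^4),\qquad f_1(c_g)=0.
\]
Now apply \eqref{E:bump} with $N=2$, noting that $q_2/a^4$ has a positive limit. At $s=c_g+a^2\tau$, the new function $f$ satisfies
\[
a^{-4}f\to-c_0^{-2}i_2\tau^2+A\tau+B+tB'
\]
locally uniformly as $a\to0$, with real constants $A$, $B$ and $B'\neq0$. Choose $t$ so that this quadratic has no real root. Then $f$ has a nonreal zero for every small $a\neq0$.

\smallskip
(3) Let $\psi$ be a smooth function of period $\log2$ that vanishes near $0$, with $0\leq\psi<\log3$, $\psi(\log\frac25)=\log\frac52$ and $\psi(\log\frac35)=\log\frac53$. Put
\[
\varphi(\kappa)=|\kappa|e^{\psi(\log|\kappa|)},\qquad m=(1+\varphi^4)^{-1/4}.
\]
Since $\varphi(2\kappa)=2\varphi(\kappa)$ and $\kappa\leq\varphi(\kappa)<3\kappa$ for $\kappa>0$, (M4) holds. So do (M1)--(M3) and (M5). Near $\kappa=1$ and $\kappa=2$ we have $m=(1+\kappa^4)^{-1/4}$, which gives $i_1,i_2<0$ and $i_3,i_4>0$.

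At $\xi=2/5$, the number $m(n+\xi)$ equals $c_0$ for $n=0,-1$ and stays away from $c_0$ for all other $n$. Eliminate those other modes as in Section~\ref{sec:reduction}, and put $\lambda=a\tau$. The remaining $2\times2$ determinant is
\[
a^2\Big(\frac{\tau^2}{c_0^2\,\xi(1-\xi)}-1\Big)+O(a^3).
\]
By Rouch\'e's theorem, there is an eigenvalue $\lambda=\frac{\sqrt6}{5}c_0|a|+o(a)$.
\end{proof}

\begin{thebibliography}{WW26b}

\bibitem[BBM72]{BBM}
T.~B. Benjamin, J.~L. Bona, and J.~J. Mahony, \emph{Model equations for long waves in nonlinear dispersive systems}, Philos. Trans. Roy. Soc. London Ser. A \textbf{272} (1972), 47--78.

\bibitem[BF67]{BF}
T.~B. Benjamin and J.~E. Feir, \emph{The disintegration of wave trains on deep water. Part 1. Theory}, J. Fluid Mech. \textbf{27} (1967), 417--430.

\bibitem[BHJ15]{BHJ}
J.~C. Bronski, V.~M. Hur, and M.~A. Johnson, \emph{Modulational instability in equations of KdV type}, arXiv:1501.02788.

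\bibitem[BMV22]{BMV}
M.~Berti, A.~Maspero, and P.~Ventura, \emph{Full description of Benjamin-Feir instability of Stokes waves in deep water}, Invent. Math. \textbf{230} (2022), 651--711.

\bibitem[HJ15]{HJ}
V.~M. Hur and M.~A. Johnson, \emph{Modulational instability in the Whitham equation for water waves}, Stud. Appl. Math. \textbf{134} (2015), 120--143.

\bibitem[HP16]{HP}
V.~M. Hur and A.~K. Pandey, \emph{Modulational instability in nonlinear nonlocal equations of regularized long wave type}, Phys. D \textbf{325} (2016), 98--112. Statements and numbering refer to arXiv:1510.04717.

\bibitem[Joh13]{J}
M.~A. Johnson, \emph{Stability of small periodic waves in fractional KdV-type equations}, SIAM J. Math. Anal. \textbf{45} (2013), 3168--3193.

\bibitem[KD26]{KD}
B.~Kaushik and B.~Deconinck, \emph{The Benjamin-Feir instability in KdV-like equations with general dispersion and monomial nonlinearity}, arXiv:2603.22836.

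\bibitem[Lig65]{L}
M.~J. Lighthill, \emph{Contributions to the theory of waves in non-linear dispersive systems}, J. Inst. Math. Appl. \textbf{1} (1965), 269--306.

\bibitem[Mie97]{Mi}
A.~Mielke, \emph{Instability and stability of rolls in the Swift-Hohenberg equation}, Comm. Math. Phys. \textbf{189} (1997), 829--853.

\bibitem[MR24]{MR}
A.~Maspero and A.~M. Radakovic, \emph{Full description of Benjamin-Feir instability for generalized Korteweg-de Vries equations}, arXiv:2404.06172.

\bibitem[NS23]{NS}
H.~Q. Nguyen and W.~A. Strauss, \emph{Proof of modulational instability of Stokes waves in deep water}, Comm. Pure Appl. Math. \textbf{76} (2023), 1035--1084.

\bibitem[WW26a]{WW1}
H.~Wang and Q.~Wang, \emph{Surface and internal modulational instability in two-layer gravity waves of infinite lower depth}, arXiv:2612.09381.

\bibitem[WW26b]{WW2}
H.~Wang and Q.~Wang, \emph{Acoustic binding and modulational instability in two-layer compressible Stokes waves}, arXiv:2612.09385.

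\end{thebibliography}

\end{document}
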